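\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nb}[theo]{Remark}
\newenvironment{preuve}[1][Proof]{\noindent{\tt #1:} }{\hfill$\blacksquare$\bigskip}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\se}{\sigma_{\mathrm{ess}}}
\numberwithin{equation}{section}

\title{\sf A short proof of the stability of the essential spectrum for $2D$--transport models, independent of the boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lods and Sbihi proved that, for three transport models with Maxwell boundary conditions, the collisional and collisionless semigroups differ by a compact operator in $L^p$ $(1<p<\infty)$, and hence have the same essential spectrum. We give a short, self-contained proof which treats the three models at once. It follows the particles only over times too short for them to meet the boundary. As a result, it applies to every boundary condition for which the collisionless semigroup exists.
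\end{abstract}

\section{Introduction}

This note returns to the work of Lods and Sbihi \cite{LS} on the following models:
\begin{enumerate}[i)]
\item Rotenberg's equation for a growing cell population;
\item one-speed transport in a ball, with spherical symmetry;
\item one-speed transport in a slab.
\end{enumerate}
Each has one position variable $x$ and one velocity variable $v$, and takes the form
\[
\partial_t\phi+D\phi+\sigma\phi=\K\phi,\qquad \phi_{|\Gamma_-}=H(\phi_{|\Gamma_+}).
\]
Here $D$ is the derivative along free trajectories, $\sigma$ is the collision frequency and $\K$ is the collision operator. The operator $H$ gives the incoming flux in terms of the outgoing one. Write $V(t)$ for the semigroup of this problem in $L^p$ and $U(t)$ for the one obtained when $\K=0$. The main result of \cite{LS} (Theorems 3.3, 4.3 and 5.1 of the arXiv version) states that, if $1<p<\infty$, $\K$ is regular and $H$ is of Maxwell type, then
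\begin{equation}\label{goal}
V(t)-U(t)\ \text{ is compact},\qquad \se(V(t))=\se(U(t))\qquad(t\geq0).
\end{equation}

For $H=0$, such results go back to Mokhtar-Kharroubi \cite{MK} and Sbihi \cite{Sb}. To allow re-entry, \cite{LS} combines a Hilbert space resolvent criterion from \cite{Sb} with a stationary compactness theorem of Latrach \cite{La}. One first makes $\sigma$ constant by domination, makes $H$ contractive by a similarity, and approximates the compact part of $H$ by finite rank operators. The resolvent is then expanded in the number of boundary crossings, and the resulting oscillatory integrals are estimated model by model. Latrach and Lods \cite{LL} later applied this scheme to bounce-back conditions in higher dimension.

Our proof needs none of these steps. By Duhamel's formula, it is enough to show that velocity averages of $U(s)\varphi$, \emph{as functions of $(s,x)$}, depend compactly on $\varphi$. Over a short time interval $[0,h]$, each relevant trajectory can be followed either back to time $0$ or forward to time $h$ without touching the boundary. So the average is an explicit integral of $\varphi$ and $U(h)\varphi$, namely \eqref{key} below, and all we need to know about $U(h)$ is that it is bounded. One change of variable shows that this integral defines a compact operator. The tools are Duhamel's formula, the compactness of Hilbert--Schmidt operators and the Riesz--Thorin theorem.

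Several ingredients are classical. The compactness of velocity averages is the phenomenon studied by Golse, Lions, Perthame and Sentis \cite{GLPS}; we prove the version we need. Averaging lemmas were derived in physical space, through the X-ray transform, by Jabin and Vega \cite{JV}, and the $TT^*$ method was applied to free transport by Castella and Perthame \cite{CP}. Trading a velocity integral for a position integral is an old device in neutron transport, see \cite{Vi}. The interpolation of compactness is due to Krasnosel'skii \cite{Kr}. It is also used in \cite{LS}, as are the reduction to elementary collision operators and the coordinates of Section \ref{sphere}. Our contribution is to use the two-sided formula \eqref{key} to remove $H$ from the problem.

One correction is needed. Besides \eqref{goal} and the equality of the essential spectra of the two generators, which we also prove, Theorems 3.3 and 4.3 of \cite{LS} assert that the collisionless generator $A_H$ satisfies $\se(A_H)=\sigma(A_H)$. This side statement plays no part in \eqref{goal} and is false in the stated generality. We give counterexamples, and prove it when $H$ has no diffuse part.

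Section \ref{general} contains the general theorem. Sections \ref{rot}, \ref{sphere} and \ref{slab} check its hypotheses for the models i)--iii). Appendix 1 proves the averaging statement, and Appendix 2 deals with the correction.

\medskip
\noindent{\bf Notations.} All spaces are complex, $1<p<\infty$ and $1/p+1/q=1$. For a closed operator $T$, $\se(T)$ is Schechter's essential spectrum \cite{Sch}: the set of $\lambda$ for which $\lambda-T$ is not Fredholm of index zero. For bounded $T$ it is unchanged by compact perturbations. On a reflexive space, a bounded operator is compact if and only if it sends weakly null sequences to norm null ones.

\section{On the averaging approach}\label{general}

Let $\Omega\subset\widetilde\Omega$ and $W$ be open intervals, with $\Omega$ bounded. Let $\omega>0$ be continuous on $\widetilde\Omega$ and bounded on $\Omega$. Set
\[
Z=\Omega\times W,\qquad \widetilde Z=\widetilde\Omega\times W,\qquad \mathrm{d}m=\omega(x)^2\dd x\dd v,\qquad X_p=L^p(Z,m).
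\]
Functions on $Z$ are extended by zero to $\widetilde Z$. Free motion is described by a smooth flow $\Phi_s=(x_s,v_s)$, $s\in\R$, on $\widetilde Z$. For $z=(x,v)\in Z$, put $I(z)=\{s\,;\,\Phi_sz\in Z\}$. Let $\sigma$ be a bounded real Borel function on $Z$, and let $A$ generate a $c_0$--semigroup $(U(t))_{t\geq0}$ on $X_p$. We assume:
\begin{enumerate}[(H1)]
\item The flow preserves $m$, and each $I(z)$ is an interval.
\item For each compact interval $J\subset W\setminus\{0\}$, the length of $I(z)$ is bounded below by a positive constant on $\Omega\times J$.
\item $|\partial_vx_s(x,v)|=|s|\,\omega(x)/\omega(x_s(x,v))$ for $(x,v)\in Z$ and $s\in\R$.
\item Each $\varphi\in\Dom(A)$ has a representative such that, for a.e.\ $z\in Z$, the map $s\mapsto\varphi(\Phi_sz)$ is locally absolutely continuous on $I(z)$, with derivative $-(A\varphi+\sigma\varphi)(\Phi_sz)$.
\end{enumerate}
Assumption (H4) says that $A=-D-\sigma$ inside $Z$. Nothing is assumed at the boundary.

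The class of collision operators is that of \cite{MKbook,LS}.

\begin{defi}
A bounded operator $\K$ on $X_p$ is regular if it lies in the norm-closed linear span of the operators
\begin{equation}\label{elem}
\varphi\longmapsto\alpha(x)\beta(v)\int_W\theta(w)\varphi(x,w)\dd w,
\end{equation}
where $\alpha\in L^\infty(\Omega)$, $\beta\in L^p(W)$ and $\theta\in L^q(W)$.
\end{defi}

\begin{theo}\label{main}
Assume {\rm(H1)--(H4)}. Let $\K$ be regular and let $(V(t))_{t\geq0}$ be generated by $A+\K$. Then $V(t)-U(t)$ is compact on $X_p$ for all $t\geq0$. Moreover,
\[
\se(V(t))=\se(U(t))\quad(t\geq0),\qquad \se(A+\K)=\se(A).
\]
\end{theo}

We start with the method of characteristics, in both directions of time. For $s\in\R$, define
\[
Z_s=\{z\in Z\,;\,\Phi_{-s}z\in Z\},\qquad e_s(z)=\exp\Big(-\int_0^s\sigma(\Phi_{-u}z)\dd u\Big).
\]
By (H1), $Z_s\subset Z_u$ whenever $u$ lies between $0$ and $s$.

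\begin{lemme}\label{char}
If $\varphi\in X_p$, $t\geq0$ and $t+s\geq0$, then
\[
U(t+s)\varphi=e_s\cdot(U(t)\varphi)\circ\Phi_{-s}\qquad\text{a.e. on }Z_s.
\]
\end{lemme}

\begin{preuve}
Let $s\geq0$. We may take $t=0$ and, by density, $\varphi\in\Dom(A)$. The operators
\[
N(u):X_p\to L^p(Z_s,m),\qquad N(u)\psi=e_u\cdot\psi\circ\Phi_{-u}\qquad(0\leq u\leq s)
\]
are uniformly bounded and strongly continuous in $u$. Integrating (H4) along trajectories gives $N(u)\psi=N(0)\psi+\int_0^uN(u')A\psi\dd u'$ for $\psi\in\Dom(A)$. Hence $u\mapsto N(u)U(s-u)\varphi$ has zero derivative. Its values at $0$ and $s$ are the two sides of the identity.

For $s<0$, apply the case just proved, with initial time $t+s$ and step $-s$, at the point $\Phi_{-s}z\in Z_{-s}$. Then use $e_{-s}(\Phi_{-s}z)=1/e_s(z)$.
\end{preuve}

The next statement concerns only the flow. It is proved in Appendix 1.

\begin{propo}\label{aver}
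Let $h>0$ and let $J\subset W$ be a compact interval. Let $b$ be a bounded real Borel function on $(-h,h)\times\widetilde Z$ which vanishes for $z\notin\Omega\times J$. Put
\[
S_s\psi(x)=\int_Jb(s,x,v)\,\psi(\Phi_{-s}(x,v))\dd v,\qquad S\psi(s,x)=S_s\psi(x).
\]
Then $S$ is compact from $L^p(\widetilde Z,m)$ to $L^p((-h,h)\times\Omega,\,\omega^2\dd s\dd x)$.
\end{propo}

\begin{preuve}[Proof of Theorem \ref{main}]
Let $\varphi_n\rightharpoonup0$ in $X_p$. We claim that
\begin{equation}\label{claim}
\int_0^t\|\K U(s)\varphi_n\|\dd s\longrightarrow0\qquad\text{for all }t\geq0.
\end{equation}
The operators $\K$ with this property form a norm-closed linear space. The indicators of compact intervals $J\subset W\setminus\{0\}$ span a dense subspace of $L^q(W)$, and \eqref{elem} has norm at most $\|\alpha\|_\infty\|\beta\|_p\|\theta\|_q$. It is therefore enough to prove \eqref{claim} with $\K$ replaced by
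\[
M:X_p\to L^p(\Omega,\omega^2\dd x),\qquad M\varphi(x)=\int_J\varphi(x,v)\dd v.
\]

By (H2), choose $h>0$ such that $I(z)$ has length greater than $2h$ on $\Omega\times J$. Each of these intervals contains $0$, hence also $-h$ or $h$. So $\Omega\times J$ is the disjoint union of
\[
G_+=(\Omega\times J)\cap Z_h\qquad\text{and}\qquad G_-=(\Omega\times J)\setminus Z_h\subset Z_{-h}.
\]
Define $S$ using $b(s,\cdot)=e_s\mathbf 1_{G_+}$ for $s\geq0$ and $b(s,\cdot)=e_s\mathbf 1_{G_-}$ for $s<0$. For $0<s<h$, apply Lemma \ref{char} on $G_+$ with initial time $0$ and step $s$, and on $G_-$ with initial time $h$ and step $s-h$. This gives
\begin{equation}\label{key}
MU(s)\varphi=S_s\varphi+S_{s-h}U(h)\varphi.
\end{equation}
Both $\varphi_n$ and $U(h)\varphi_n$ are weakly null. By H\"older's inequality and Proposition \ref{aver},
\[
\int_0^h\|MU(s)\varphi_n\|\dd s\leq h^{1/q}\big(\|S\varphi_n\|_p+\|SU(h)\varphi_n\|_p\big)\longrightarrow0.
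\]
Replacing $\varphi_n$ by $U(kh)\varphi_n$ gives the same on $[kh,(k+1)h]$, and \eqref{claim} follows.

Duhamel's formula $V(t)-U(t)=\int_0^tV(t-s)\K U(s)\dd s$ now yields
\[
\|(V(t)-U(t))\varphi_n\|\leq\sup_{0\leq s\leq t}\|V(s)\|\int_0^t\|\K U(s)\varphi_n\|\dd s\longrightarrow0.
\]
Thus $V(t)-U(t)$ is compact, and $\se(V(t))=\se(U(t))$.

Finally, for large real $\mu$, dominated convergence shows that
\[
(\mu-A-\K)^{-1}-(\mu-A)^{-1}=\int_0^\infty e^{-\mu t}(V(t)-U(t))\dd t
\]
sends weakly null sequences to norm null ones, so it is compact. For $T=A$ or $T=A+\K$ we have $\lambda-T=[\mathrm{Id}+(\lambda-\mu)(\mu-T)^{-1}](\mu-T)$. Hence $\lambda-T$ is Fredholm of index zero exactly when the bracket is. The two brackets differ by a compact operator, so $\se(A+\K)=\se(A)$.
\end{preuve}

\begin{nb}
The norm continuity of $R_1(t)=V(t)-U(t)$, noted in \cite[Remark 2.2]{LS}, also follows. Let $t_n\to t$ and $\varphi_n\rightharpoonup\varphi$. Then $(R_1(t_n)-R_1(t))\varphi\to0$ by strong continuity, and $R_1(\cdot)(\varphi_n-\varphi)\to0$ locally uniformly by \eqref{claim}. As the unit ball is weakly sequentially compact, $\|R_1(t_n)-R_1(t)\|\to0$.
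\end{nb}

\section{On Rotenberg's model}\label{rot}

\subsection{Statement of the result}

In this model \cite{Ro}, $x\in\Omega=(0,1)$ is the maturity of a cell and $v\in W=(a,b)$ is its rate of maturation, with $0\leq a<b\leq\infty$. On $X_p=L^p(Z,\mathrm{d}x\dd v)$, let
\[
A_H\varphi=-v\,\partial_x\varphi-\sigma\varphi,
\]
with $\sigma$ bounded. The domain consists of the $\varphi\in X_p$ such that $v\,\partial_x\varphi\in X_p$ and whose traces lie in $L^p(W,v\dd v)$ and satisfy $\varphi(0,\cdot)=H\varphi(1,\cdot)$. The reproduction law considered in \cite{LS} is
\begin{equation}\label{rotbc}
Hf(v)=\beta(v)f(v)+\frac{\alpha}{v}\int_a^bk(v,w)f(w)\,w\dd w,
\end{equation}
where $0\leq\beta\leq\beta_0<1$, $\alpha\geq0$, $k\geq0$, and the integral term is compact on $L^p(W,v\dd v)$. For such $H$ and $\sigma\geq0$, $A_H$ generates a $c_0$--semigroup \cite[Theorem 6.8]{Lo}. Here and below, as in \cite{LS}, we quote \cite{Lo} for the existence of $U(t)$; we use it for nothing else.

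\begin{theo}\label{throt}
Whenever $A_H$ generates a $c_0$--semigroup, and in particular for \eqref{rotbc}, the conclusions of Theorem \ref{main} hold with $A=A_H$ for every regular $\K$.
\end{theo}

\subsection{Proof of Theorem \ref{throt}}

Take $\widetilde\Omega=\R$, $\omega=1$ and $\Phi_s(x,v)=(x+sv,v)$. Then (H1) is clear. The interval $I(z)$ has length $|\Omega|/|v|$, which gives (H2), and $\partial_vx_s=s$ gives (H3). A locally integrable function whose distributional derivative in one coordinate is locally integrable has a representative which is locally absolutely continuous on almost every line in that direction. This gives (H4). \hfill$\blacksquare$

\section{On one-speed transport in a ball}\label{sphere}

\subsection{Statement of the result}

Now $x\in\Omega=(0,R)$ is the distance to the centre, and $v\in W=(-1,1)$ is the cosine of the angle between the velocity and the radius. On $X_p=L^p(Z,x^2\dd x\dd v)$, let
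\[
A_H\varphi=-D\varphi-\sigma\varphi,\qquad D=v\,\partial_x+\frac{1-v^2}{x}\,\partial_v,
\]
with $\sigma$ bounded. The domain consists of the $\varphi\in X_p$ such that $D\varphi\in X_p$ and whose traces at $x=R$ lie in $L^p(|v|\dd v)$ and are related by $H$. The condition considered in \cite{LS} is
\begin{equation}\label{sphbc}
\varphi(R,v)=\gamma(-v)\varphi(R,-v)+\int_0^1\kappa(v,w)\varphi(R,w)\,w\dd w\qquad(-1<v<0),
\end{equation}
where $0\leq\gamma\leq\gamma_0<1$, $\kappa\geq0$, and the integral term is compact between the trace spaces. For $\sigma\geq0$, $A_H$ is again a generator by \cite[Theorem 6.8]{Lo}.

\begin{theo}\label{thsph}
Whenever $A_H$ generates a $c_0$--semigroup, and in particular for \eqref{sphbc}, the conclusions of Theorem \ref{main} hold with $A=A_H$ for every regular $\K$.
\end{theo}

\subsection{Proof of Theorem \ref{thsph}}

Take $\widetilde\Omega=(0,\infty)$ and $\omega(x)=x$. The coordinates
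\[
\xi=xv,\qquad\eta=x\sqrt{1-v^2}
\]
map $\widetilde Z$ diffeomorphically onto the half-plane $\{\eta>0\}$, and $Z$ onto the half-disc of radius $R$. In these coordinates $\mathrm{d}m=\eta\dd\xi\dd\eta$ and $D=\partial_\xi$. Let $\Phi_s$ be the translation $\xi\mapsto\xi+s$. Then (H1) is clear, and (H4) holds as in Section \ref{rot}. The length of $I(z)$ is $2\sqrt{R^2-\eta^2}\geq2R|v|$, which gives (H2). Finally,
\[
x_s^2=(\xi+s)^2+\eta^2=x^2+2sxv+s^2,
\]
so $\partial_vx_s=sx/x_s$, which gives (H3). \hfill$\blacksquare$

\section{One-speed transport in a slab}\label{slab}

Let $\Omega=(-a,a)$, $W=(-1,1)$ and $X_p=L^p(Z,\mathrm{d}x\dd v)$. Let $A_H=-v\,\partial_x-\sigma$, with $\sigma$ bounded, where $H$ sends the pair of outgoing traces at $x=\pm a$ to the pair of incoming ones. Three classes of $H$ are considered in \cite[Section 5]{LS}: reflection at each wall plus compact terms, periodic re-entry plus compact terms, and compact $H$. In these cases the existence of $U(t)$ is again provided by \cite{Lo}.

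\begin{theo}
Whenever $A_H$ generates a $c_0$--semigroup, and in particular for these three classes, the conclusions of Theorem \ref{main} hold with $A=A_H$ for every regular $\K$.
\end{theo}

\begin{preuve}
The proof of Theorem \ref{throt} applies without change.
\end{preuve}

\section{Appendix 1: Proof of Proposition \ref{aver}}

Assume $|b|\leq1$ and put $C=\max(1,|J|)$. Since the flow preserves $m$, H\"older's inequality shows that $S_s:L^r(\widetilde Z,m)\to L^r(\Omega,\omega^2\dd x)$ has norm at most $C$, for all $s$ and all $1\leq r\leq\infty$. In particular, $S$ is bounded for every exponent $r$.

\medskip
\noindent{\bf Step 1: the case $p=2$.} It suffices to prove that $SS^*$ is compact. We have
\[
(SS^*g)(s,\cdot)=\int_{-h}^hS_sS_{s'}^*\,g(s',\cdot)\dd s'.
\]
By invariance of $m$, $S_{s'}^*f(z)=b(s',\Phi_{s'}z)f(x_{s'}(z))$. Therefore
\[
S_sS_{s'}^*f(x)=\int_Jb(s,x,v)\,b(s',\Phi_{s'-s}(x,v))\,f(x_{s'-s}(x,v))\dd v.
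\]
For $s\neq s'$, (H3) shows that $v\mapsto x'=x_{s'-s}(x,v)$ is strictly monotone, and that
\[
\mathrm{d}v=\frac{\omega(x')^2\dd x'}{|s-s'|\,\omega(x)\,\omega(x')}.
\]
Only points $x'\in\Omega$ contribute, because of the second factor $b$. Hence $S_sS_{s'}^*$ is an integral operator on $L^2(\Omega,\omega^2\dd x)$, with a jointly measurable kernel satisfying
\[
|k(s,x;s',x')|\leq\frac1{|s-s'|\,\omega(x)\,\omega(x')}.
\]
Given $\delta>0$, split $SS^*$ according to whether $|s-s'|>\delta$ or not. The first part is Hilbert--Schmidt, since
\[
\int_{|s-s'|>\delta}|k|^2\,\omega(x)^2\omega(x')^2\dd x\dd x'\dd s\dd s'\leq\Big(\frac{2h|\Omega|}{\delta}\Big)^2.
\]
The second has norm at most $2\delta C^2$, by $\|S_sS_{s'}^*\|\leq C^2$ and Young's inequality in $s$. Letting $\delta\to0$ shows that $SS^*$ is compact.

\medskip
\noindent{\bf Step 2: general $p$.} We recall Krasnosel'skii's argument. Cut $(-h,h)\times\Omega$ into $4^n$ equal dyadic rectangles. Let $E_n$ replace a function by its mean on each of them, for the finite measure $\omega^2\dd s\dd x$. The $E_n$ have finite rank, are contractions in every $L^r$, and converge strongly to the identity in $L^2$. By Step 1, $\|S-E_nS\|_{L^2\to L^2}\to0$. The norms of $S-E_nS$ for the exponents $1$ and $\infty$ stay bounded. The Riesz--Thorin theorem gives $\|S-E_nS\|_{L^p\to L^p}\to0$, so $S$ is compact. \hfill$\blacksquare$

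\section{Appendix 2: On the identity $\se(A_H)=\sigma(A_H)$}

This appendix is not used above.

\begin{propo}
For the boundary conditions \eqref{rotbc} and \eqref{sphbc}, the identity $\se(A_H)=\sigma(A_H)$ holds if the integral term vanishes. It can fail if that term has rank one.
\end{propo}

\begin{preuve}
Suppose that the integral term vanishes. Then $A_H$ commutes with multiplication by bounded measurable functions of $v$ in Rotenberg's model, and of $\eta$ in the ball. A nonzero element of $\ker(\lambda-A_H)$ can thus be cut into infinitely many nonzero elements of that kernel with disjoint supports. So if $\lambda-A_H$ is Fredholm of index zero, it is injective, hence invertible.

For the counterexample in Rotenberg's model, take $W=(1,2)$, $\sigma=\beta=0$, $\alpha=2/3$ and $k(v,w)=v$. Then $Hf$ is the constant $\frac23\int_1^2f(w)\,w\dd w$, and $H1=1$. Any solution of $A_H\varphi=g$ has a constant incoming trace $c$, so
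\[
\varphi(x,v)=c-\frac1v\int_0^xg(x',v)\dd x'.
\]
For this function, the boundary condition reduces to $\int_Zg\dd m=0$. The kernel of $A_H$ therefore consists of the constants, and its range of the functions with zero integral. Thus $A_H$ is Fredholm of index zero and not invertible: $0\in\sigma(A_H)\setminus\se(A_H)$.

In the ball, take $\sigma=\gamma=0$ and $\kappa=2$. The incoming trace is again a constant $c$, and
\[
\varphi(\xi,\eta)=c-\int_{-\sqrt{R^2-\eta^2}}^{\xi}g(\xi',\eta)\dd\xi'.
\]
Since $\eta\,|\mathrm{d}\eta|=R^2|v\dd v|$ on $x=R$, condition \eqref{sphbc} once more reduces to $\int_Zg\dd m=0$, and the conclusion is the same.
\end{preuve}

\end{document}
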